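\documentclass[preprint,sort&compress,12pt]{elsarticle}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}
\newcommand{\mm}{\mathrm}
\newcommand{\ml}{\mathcal}
\newcommand{\ul}{\underline}
\newcommand{\jump}[1]{\llbracket #1\rrbracket}
\newcommand{\ee}{\mathbf{e}^3}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{pro}{Proposition}[section]
\newdefinition{rem}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}
\begin{frontmatter}
\title{A Short Proof of Global Solvability for Stratified Compressible
Hookean Viscoelastic Fluids in Some Classes of Large Data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Jiang--Zhao proved that the three-dimensional free-interface problem for two
compressible Hookean viscoelastic fluids in a slab has a unique global strong
solution, which decays exponentially, if the elasticity coefficient $\kappa$ is
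large relative to the initial energy. We give a short, self-contained proof of
this theorem. After the vertical variable is stretched by $\sqrt{1+\kappa}$ and
time by $1+\kappa$, their weighted functionals control the displacement and
velocity gradients in a single Banach algebra. The theorem then follows from one
linear estimate and the contraction principle, without elliptic theory, a local
existence theorem or a continuation argument. For large $\kappa$ the proof admits
initial energies of order $\kappa^{1/2}$, in place of $\kappa^{1/8}$. As a
by-product, it also recovers their theorem on the vanishing of the nonlinear
interactions, with a better rate.
\end{abstract}
\begin{keyword}
Compressible viscoelastic fluids; Stratified fluids; Large initial velocity;
Exponential time-decay; Banach algebra.
\end{keyword}
\end{frontmatter}

\section{Introduction}

A viscoelastic fluid both dissipates energy and stores it in its deformation. In
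the compressible Oldroyd model with a Hookean elastic stress, the density $\rho$,
the velocity $v$ and the deformation tensor $U$ obey
\begin{equation}\label{euler}
\begin{cases}
\rho_t+\mm{div}(\rho v)=0,\\
\rho v_t+\rho v\cdot\nabla v+\mm{div}\,\ml S=0,\\
U_t+v\cdot\nabla U=\nabla v\,U,
\end{cases}
\end{equation}
where $\ml S:=P(\rho)\mathbb I-\ml V(\nabla v)-\kappa(UU^\top/\det U-\mathbb I)$ and
$$
\ml V(G):=\mu(G+G^\top)+\lambda(\mm{tr}\,G)\mathbb I,\qquad \lambda:=\varsigma-2\mu/3 .
$$
Here $\mu>0$ and $\varsigma\geqslant0$ are the viscosities, $\kappa>0$ is the
elasticity coefficient, and the pressure law $P\in C^4(\mathbb R^+)$ is positive
and strictly increasing.

Global strong solutions of \eqref{euler} near a rest state were constructed by
Qian--Zhang \cite{QZ} and Hu--Wang \cite{HW}. For small solutions with a free
boundary, see Xu--Zhang--Zhang \cite{XZZ} in the incompressible viscoelastic case
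and Jang--Tice--Wang \cite{JTW1,JTW2} for stratified compressible viscous fluids.
Large data can produce splash singularities on the free boundary of an
incompressible viscoelastic fluid \cite{DMS}.

Strong elasticity works against such behaviour. Jiang--Jiang \cite{JJ} observed
that a large $\kappa$ keeps the displacement gradient small even when the velocity
is not, and deduced global existence for large velocities in a periodic domain.
Fu--Huang--Jiang \cite{FHJ} treated the whole space. Building on a two-dimensional
incompressible result of Jiang--Jiang \cite{JJ2}, Jiang--Zhao \cite{JZ} then proved
the corresponding theorem for two compressible fluids separated by a free interface
in a three-dimensional slab. Their proof is the only one we know. It derives
\emph{a priori} estimates from a long list of anisotropic product inequalities and
from the regularity theory of a stratified Lam\'e problem. It then continues a
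local solution, for whose construction it refers to the iteration in \cite{JTW1}.

In this paper we prove the theorem of \cite{JZ}, for every $\kappa>0$ and under a
weaker hypothesis, by one global contraction. Several ingredients are borrowed.
The weighted functionals come from \cite{JZ}, and the source of smallness from
\cite{JJ}. Our linear estimate follows the order of \cite[Section 5]{JZ}:
horizontal derivatives, a time derivative, and then a damped ordinary differential
equation for the normal derivatives. The last device goes back to
Matsumura--Nishida \cite{MN}; see also \cite{JTW2}. Perturbation from a linear
problem is a standard approach to Kelvin--Voigt viscoelasticity \cite{PF,KS,LM},
and Sobolev norms depending on a parameter are classical \cite{AV}. What we add is
the observation that the weights of \cite{JZ} are those of a rescaled Banach
algebra, so that all nonlinear terms can be estimated at once. Apart from the
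textbook facts listed in the appendix, no earlier result is used in the proofs.

\section{Main results}

\subsection{A model of stratified Hookean viscoelastic fluids}

Fix $h_-<0<h_+$. Two immiscible fluids fill the slab
$S:=\mathbb R^2\times(h_-,h_+)$. Each solves \eqref{euler} with its own $P_\pm$,
$\mu_\pm$, $\varsigma_\pm$, and they share the coefficient $\kappa$. The velocity
vanishes on $\partial S$, and the velocity and the normal stress are continuous
across the interface. At rest the fluids occupy
$$
\Omega_+:=\mathbb R^2\times(0,h_+)\quad\mbox{and}\quad
\Omega_-:=\mathbb R^2\times(h_-,0),
$$
with constant densities $\bar\rho_\pm>0$ such that
$P_+(\bar\rho_+)=P_-(\bar\rho_-)$. We put $\Omega:=\Omega_+\cup\Omega_-$ and
$\Sigma:=\mathbb R^2\times\{0\}$, write $\jump f:=f_+|_\Sigma-f_-|_\Sigma$, and
usually omit the subscripts $\pm$.

\subsection{Reformulation in Lagrangian coordinates}

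Let $\zeta=y+\eta$ be the flow map and $u$ the Lagrangian velocity. With the
convention $(\nabla\eta)_{ij}=\partial_j\eta_i$, set
\begin{gather*}
J:=\det(\mathbb I+\nabla\eta),\qquad \ml A:=(\mathbb I+\nabla\eta)^{-\top},\\
\ml S_{\ml A}:=P(\bar\rho J^{-1})\mathbb I-\ml V(\nabla u\,\ml A^\top),\qquad
(\mm{div}_{\ml A}T)_i:=\ml A_{lj}\partial_jT_{il}.
\end{gather*}
If the density and the deformation tensor are initially $\bar\rho J^{-1}$ and
$\nabla\zeta$, they keep this form, and one arrives at the problem studied in
\cite{JZ}:
\begin{equation}\label{main}
\begin{cases}
\eta_t=u,\quad \bar\rho u_t+J\,\mm{div}_{\ml A}\ml S_{\ml A}=\kappa\Delta\eta
&\mbox{in }\Omega,\\
\jump\eta=\jump u=0,\quad \jump{\ml S_{\ml A}J\ml A\ee-\kappa\nabla\eta\,\ee}=0
&\mbox{on }\Sigma,\\
\eta=u=0&\mbox{on }\partial S,\\
(\eta,u)|_{t=0}=(\eta^0,u^0)&\mbox{in }\Omega,
\end{cases}
\end{equation}
where $\ee:=(0,0,1)^\top$.

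\subsection{Notations}

(1) Constants $c$, $C$, and those implied by $\lesssim$ and $\approx$, depend only
on $h_\pm$, $\bar\rho_\pm$, $\mu_\pm$, $\varsigma_\pm$, $P_\pm$, and never on
$\kappa$. Throughout,
$$
k:=1+\kappa,\qquad \omega:=1+\kappa^{-1}=k/\kappa,\qquad
\Lambda:=(1-\partial_1^2-\partial_2^2)^{1/2}.
$$
The subscript $\mm h$ refers to the horizontal variables $(y_1,y_2)$.

(2) We write $H^j:=H^j(\Omega)$, with norm $\|\cdot\|_j$. The $L^2$ product is
$(\cdot,\cdot)$, and $|\cdot|_s$ is the norm of $H^s(\mathbb R^2)$. The space
$H^{i,j}$ has the norm
$$
\|f\|_{\ul i,j}^2:=\sum_{|\alpha|\leqslant i}\|\partial_{\mm h}^\alpha f\|_j^2
\approx\|\Lambda^if\|_j^2 .
$$

(3) Let $V:=H^1_0(S)^3$ and $H^{1,j}_0:=H^{1,j}\cap V$. The class $H^{1,3}_{*,0}$
consists of those $f\in H^{1,3}_0$ for which $\zeta=y+f$ is a homeomorphism of $S$
onto itself, restricts to a $C^1$-diffeomorphism of each layer onto its image, and
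satisfies $1/2\leqslant\det\nabla\zeta\leqslant3/2$. (This spells out the term
``$C^1$-homeomorphism'' of \cite{JZ}: the interface moves, and $\nabla\zeta$ may
jump across it.)

(4) The energy and dissipation of \cite{JZ} are
\begin{align*}
\ml E:={}&\kappa^{-2}(\|u\|_{\ul1,2}^2+\|u_t\|_{\ul1,0}^2)
+\kappa^{-1}(\|\eta\|_{\ul1,3}^2+\|u\|_{\ul1,1}^2)+\|\eta\|_{\ul1,2}^2\\
&+\|(\mm{div}\,\eta,u)\|_{\ul3,0}^2+(1+\kappa)\|\eta\|_{\ul3,1}^2,\\
\ml D:={}&\kappa^{-2}(\|u\|_{\ul1,3}^2+\|u_t\|_{\ul1,1}^2)
+\kappa^{-1}\|u\|_{\ul1,2}^2+\|\eta\|_{\ul1,3}^2+\kappa^{1/2}\|\eta\|_{\ul1,2}^2\\
&+\|u\|_{\ul3,1}^2+\kappa\|\eta\|_{\ul3,1}^2 .
\end{align*}
The initial energy $E^0$ is $\ml E$ evaluated at $(\eta^0,u^0)$, with the term
containing $u_t$ left out.

\subsection{Global solvability in some classes of large data}

\begin{thm}\label{thm1}
There are positive constants $c_0$ and $c_3$ with the following property. Let
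$\kappa>0$, and let $(\eta^0,u^0)\in H^{1,3}_{*,0}\times H^{1,2}_0$ satisfy the
compatibility condition
\begin{equation}\label{compat}
\jump{\ml S_{\ml A}J\ml A\ee-\kappa\nabla\eta\,\ee}=0
\quad\mbox{for }(\eta,u)=(\eta^0,u^0)
\end{equation}
and the size condition
\begin{equation}\label{size}
E^0\leqslant c_0(1+\kappa^{-1})^{-12}(1+\kappa)^{1/2}.
\end{equation}
Then \eqref{main} has a unique strong solution
$(\eta,u)\in C^0([0,\infty),H^{1,3}_{*,0}\times H^{1,2}_0)$, and for all
$t\geqslant0$,
\begin{equation}\label{decay}
\ml E(t)+\int_0^t\ml D(\tau)e^{\frac{\tau-t}{c_3(1+\kappa^{-1})}}\mm d\tau
\lesssim e^{-\frac{t}{c_3(1+\kappa^{-1})}}(1+\kappa^{-8})E^0 .
\end{equation}
\end{thm}

\begin{rem}
Theorem 2.1 of \cite{JZ} has the same conclusion under the hypothesis
$$
\max\{K^{1/14},K^8\}\leqslant c_1\kappa,\qquad K:=4c_2(1+\kappa^{-8})E^0,
$$
for suitable constants $c_1$, $c_2$. With $c_2=1$, this hypothesis gives
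$E^0\leqslant(c_1\kappa)^{1/8}$ for $\kappa\geqslant1$ and
$E^0\leqslant c_1^{14}\kappa^{22}$ for $\kappa\leqslant1$. Both bounds imply
\eqref{size} when $c_1$ is small. So Theorem \ref{thm1} contains that theorem.
\end{rem}

The idea of the proof is as follows. The nonlinear part of the stress is a
pointwise function of $(\nabla\eta,\nabla u)$ which is independent of $\kappa$,
and each of its terms contains a factor $\nabla\eta$. We measure it in a norm $X$
for which $\|fg\|_X\lesssim k^{1/4}\|f\|_X\|g\|_X$. For large $\kappa$, the linear
problem yields $\|\nabla\eta\|_X\lesssim k^{-1/2}\sqrt{E^0}$ uniformly in time.
The nonlinearity therefore has Lipschitz constant $O(k^{-1/4}\sqrt{E^0})$, which
is small by \eqref{size}.

\subsection{Vanishing phenomena of the nonlinear interactions}

The same linear estimate compares the solution with a solution of the linearized
problem, which is \eqref{lin} below with $N=0$.

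\begin{thm}\label{thm2}
In the setting of Theorem \ref{thm1}, there is $u^{\mm r}\in H^{1,2}_0$ with
\begin{equation}\label{ur}
\|u^{\mm r}\|_{\ul1,2}^2\lesssim
\|\eta^0\|_{\ul2,1}\|\eta^0\|_{\ul1,2}\|(\eta^0,u^0)\|_{\ul1,2}^2
\end{equation}
such that the linearized problem with data $(\eta^0,u^0+u^{\mm r})$ has a strong
solution $(\eta^{\mm l},u^{\mm l})\in C^0([0,\infty),H^{1,3}_0\times H^{1,2}_0)$.
The difference $(\eta^{\mm d},u^{\mm d}):=(\eta-\eta^{\mm l},u-u^{\mm l})$ satisfies
\begin{align}
&e^{\frac{t}{c_3\omega}}\big(\|u^{\mm d}\|_{\ul3,0}^2+k\|\eta^{\mm d}\|_{\ul3,1}^2
+\|\eta^{\mm d}\|_{\ul1,2}^2\big)(t)\nonumber\\
&+\int_0^te^{\frac{\tau}{c_3\omega}}\big(\|u^{\mm d}\|_{\ul3,1}^2
+k\|\eta^{\mm d}\|_{\ul3,1}^2+\kappa\|\eta^{\mm d}\|_{\ul1,2}^2\big)\mm d\tau
\nonumber\\
&\lesssim\omega^{18}k^{-1/2}E^0(E^0+\|u^0\|_{\ul1,2}^2).\label{diff}
\end{align}
\end{thm}

This implies both error estimates of \cite[Theorem 2.2]{JZ}, whose rates for large
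$\kappa$ are $\kappa^{-1/4}$ and $\kappa^{-1/8}$.

Section \ref{s3} separates the linear and nonlinear parts of the stress, and
Section \ref{s4} introduces the algebra. Theorem \ref{thm1} is proved in Section
\ref{s5}. Section \ref{s6}, which is not needed for it, contains the proof of
Theorem \ref{thm2}.

\section{Inhomogeneous forms}\label{s3}

Put $T:=\kappa\nabla\eta-(\ml S_{\ml A}-P(\bar\rho)\mathbb I)J\ml A$. We have the
Piola identity $\mm{div}(J\ml A)=0$. Moreover, neither $P(\bar\rho)$ nor
$J\ml A\ee=\partial_1\zeta\times\partial_2\zeta$ jumps across $\Sigma$. Hence the
momentum equation and the stress condition in \eqref{main} say that
$\bar\rho u_t=\mm{div}\,T$ and $\jump T\ee=0$.

Let $p:=\bar\rho P'(\bar\rho)\geqslant0$ and
$\ml W(F):=\kappa F+p(\mm{tr}\,F)\mathbb I$. Then
$$
T=\ml W(\nabla\eta)+\ml V(\nabla u)+\ml N(\nabla\eta,\nabla u),\qquad
\ml N(F,G):=\ml N_1(F)G+\ml N_2(F),
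$$
where, with $J$ and $\ml A$ now regarded as functions of the matrix $F$,
\begin{align*}
\ml N_1(F)G&:=\ml V(G\ml A^\top)J\ml A-\ml V(G),\\
\ml N_2(F)&:=\big(P(\bar\rho)-P(\bar\rho J^{-1})\big)J\ml A-p(\mm{tr}\,F)\mathbb I .
\end{align*}
All we shall use about these maps is that, in each layer, they are independent of
$\kappa$, are of class $C^4$ on $\{\det(\mathbb I+F)>0\}$, and satisfy
\begin{equation}\label{vanish}
\ml N_1(0)=0,\qquad \ml N_2(0)=0,\qquad D\ml N_2(0)=0.
\end{equation}
The last identity follows from $J=1+\mm{tr}\,F+O(|F|^2)$.

Thus \eqref{main} is the case $N=\ml N(\nabla\eta,\nabla u)$ of the linear problem
\begin{equation}\label{lin}
\begin{cases}
\eta_t=u,\quad
\bar\rho u_t=\mm{div}\big(\ml W(\nabla\eta)+\ml V(\nabla u)+N\big)&\mbox{in }\Omega,\\
\jump{\ml W(\nabla\eta)+\ml V(\nabla u)+N}\ee=0&\mbox{on }\Sigma,\\
\eta(t),\,u(t)\in V,\quad(\eta,u)|_{t=0}=(\eta^0,u^0).
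\end{cases}
\end{equation}
Define the symmetric forms $a(w,\varphi):=(\ml V(\nabla w),\nabla\varphi)$ and
$b(w,\varphi):=(\ml W(\nabla w),\nabla\varphi)$. A \emph{weak solution with source}
$M\in L^2_{\mm{loc}}([0,\infty);L^2)$ is a function
$w\in H^1_{\mm{loc}}([0,\infty);V)$ such that
\begin{equation}\label{weak}
\frac{\mm d}{\mm dt}(\bar\rho w_t,\varphi)+a(w_t,\varphi)+b(w,\varphi)
=-(M,\nabla\varphi)\quad\mbox{for all }\varphi\in V.
\end{equation}
When the stress belongs to $H^1$ and $u_t$ to $L^2$, integration by parts shows
that the first two lines of \eqref{lin} are equivalent to \eqref{weak} with
$(w,M)=(\eta,N)$.

Let $G^\circ$ be the trace-free symmetric part of $G$, so that
$\ml V(G):G=2\mu|G^\circ|^2+\varsigma(\mm{tr}\,G)^2$. For $w\in V$, integration by
parts on $S$ gives
$2\|(\nabla w)^\circ\|_0^2=\|\nabla w\|_0^2+\frac13\|\mm{div}\,w\|_0^2$. With
Poincar\'e's inequality we obtain
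\begin{equation}\label{korn}
a(w,w)\approx\|w\|_1^2,\qquad
\kappa\|w\|_1^2\lesssim b(w,w)\lesssim k\|w\|_1^2 .
\end{equation}

\section{Preliminaries}\label{s4}

For a function $f(y,t)$ we define, at each time,
$$
\|f\|_X^2:=\sum_{j=0}^2k^{-j}\|\Lambda^{3-j}\partial_3^jf\|_0^2
+k^{-2}\|\Lambda f_t\|_0^2 .
$$
By \eqref{interp},
\begin{equation}\label{Xeq}
\|f\|_X^2\approx\|f\|_{\ul3,0}^2+k^{-2}(\|f\|_{\ul1,2}^2+\|f_t\|_{\ul1,0}^2).
\end{equation}

\begin{lem}\label{alg}
Let $\phi$ be $C^3$ near $0$, with $\phi(0)=0$. There is $\delta>0$, independent
of $\kappa$, such that
\begin{gather*}
\|f\|_{L^\infty}\lesssim k^{1/4}\|f\|_X,\qquad
\|fg\|_X\lesssim k^{1/4}\|f\|_X\|g\|_X,\\
\|\phi(f)\|_X\lesssim\|f\|_X\quad\mbox{if }k^{1/4}\|f\|_X\leqslant\delta .
\end{gather*}
Here $\delta$ and the last implied constant also depend on $\phi$.
\end{lem}
\begin{proof}
We work in one layer. The function $\tilde f(y,s):=f(y_{\mm h},k^{-1/2}y_3,k^{-1}s)$
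is defined on a slab of width at least $\min|h_\pm|$. On that slab put
$[g]:=\|g\|_{H^2}+\|g_s\|_{L^2}$. Changing variables gives
\begin{equation}\label{scale}
k^{1/4}\|f\|_X\approx[\tilde f]+[\nabla_{\mm h}\tilde f].
\end{equation}
By \eqref{sob} we have, uniformly in $k$,
$$
\|g\|_{L^\infty}\lesssim[g],\qquad [g_1g_2]\lesssim[g_1][g_2],\qquad
[\psi(g)]\lesssim[g],
$$
the last for $\psi\in C^2$ with $\psi(0)=0$ and for small $[g]$. Indeed, each term
produced by the product and chain rules consists of bounded factors times either
one factor in $L^2$ or two factors in $L^4$. Apply these inequalities to
$\tilde f$, $\tilde f\tilde g$, $\phi(\tilde f)$ and, for $i=1,2$, to
$$
\partial_i(\tilde f\tilde g)=\partial_i\tilde f\,\tilde g+\tilde f\,\partial_i\tilde g,
\qquad
\partial_i\phi(\tilde f)=D\phi(0)\partial_i\tilde f
+\big(D\phi(\tilde f)-D\phi(0)\big)\partial_i\tilde f .
$$
The lemma follows from \eqref{scale}.
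\end{proof}

From now on $\gamma:=1/(2c_3\omega)\leqslant1/2$, where $c_3\geqslant1$ is a large
constant fixed by Lemmas \ref{energy} and \ref{ode}. We denote by $L^q_\gamma Y$
the space with norm $\big\|e^{\gamma t}\|f\|_Y\big\|_{L^q(0,\infty)}$. By
\eqref{Xeq} and \eqref{time}, elements of $L^2_\gamma X$ are continuous in time
with values in $H^{1,1}\subset L^\infty$, and
\begin{equation}\label{trace0}
\|f(0)\|_{\ul1,1}\lesssim k\|f\|_{L^2_\gamma X}.
\end{equation}
Let $\ml Z$ be the Banach space of pairs $Z=(F,G)$ of matrix fields with norm
$$
\|Z\|_{\ml Z}:=k^{1/2}\|F\|_{L^\infty_\gamma X}+\|F\|_{L^2_\gamma X}
+\|G\|_{L^2_\gamma X}.
$$
The next lemma is the only nonlinear estimate needed for existence.

\begin{lem}\label{nonlin}
If $\|Z\|_{\ml Z},\|\tilde Z\|_{\ml Z}\leqslant r$ and $k^{-1/4}r$ is sufficiently
small, then
$$
\|\ml N(Z)-\ml N(\tilde Z)\|_{L^2_\gamma X}\lesssim k^{-1/4}r\,\|Z-\tilde Z\|_{\ml Z}.
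$$
\end{lem}
\begin{proof}
With $F_\sigma:=\sigma F+(1-\sigma)\tilde F$, the difference equals
$$
\ml N_1(F)(G-\tilde G)+\int_0^1\Big(\big(D\ml N_1(F_\sigma)(F-\tilde F)\big)\tilde G
+D\ml N_2(F_\sigma)(F-\tilde F)\Big)\mm d\sigma .
$$
Since $k^{1/4}\|F_\sigma\|_X\leqslant k^{-1/4}r$ is small, \eqref{vanish} allows us
to apply Lemma \ref{alg} to $\ml N_1$, $D\ml N_1-D\ml N_1(0)$ and $D\ml N_2$. The
$X$-norm of the difference is therefore at most
$$
Ck^{1/4}\Big(\|F\|_X\|G-\tilde G\|_X
+\big(\|F\|_X+\|\tilde F\|_X+\|\tilde G\|_X\big)\|F-\tilde F\|_X\Big).
$$
Estimate $F$ in the first product and $F-\tilde F$ in the second in $L^\infty$ in
time, which gains $k^{-1/2}$. Estimate the other factors in $L^2_\gamma$.
\end{proof}

We also need one element of $\ml Z$ from which to start the iteration.

\begin{lem}\label{start}
There is $Z\in\ml Z$ with $Z(0)=(\nabla\eta^0,\nabla u^0)$ and
$\|Z\|_{\ml Z}^2\lesssim E^0$.
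\end{lem}
\begin{proof}
Take $F:=e^{-t}\nabla\eta^0$. By \eqref{Xeq}, $k\|F\|_X^2\lesssim e^{-2t}E^0$. To
define $G$, use in each layer the Fourier transform in $y_{\mm h}$ and the cosine
series in $y_3$, with frequencies $\xi$ and $\nu$, and set
$$
\widehat G:=e^{-qt}\,\widehat{\nabla u^0},\qquad
q:=k(1+|\xi|^2)+\nu^2\geqslant2\gamma .
$$
Then $\|G\|_X^2\lesssim k^{-2}\sum_\nu\int(1+|\xi|^2)q^2|\widehat G|^2\mm d\xi$.
As $\int_0^\infty e^{2(\gamma-q)t}\mm dt\leqslant1/q$, we get
$$
\|G\|_{L^2_\gamma X}^2\lesssim k^{-1}\|\Lambda^2\nabla u^0\|_0^2
+k^{-2}\|\Lambda\partial_3\nabla u^0\|_0^2\lesssim\|u^0\|_X^2\lesssim E^0 .
\qedhere
$$
\end{proof}

\section{Proof of Theorem \ref{thm1}}\label{s5}

It is convenient to put $k$ in place of $\kappa$ in the weights and to drop the
redundant terms:
\begin{align*}
\ml E_k&:=\|u\|_{\ul3,0}^2+k\|\eta\|_{\ul3,1}^2
+k^{-1}(\|\eta\|_{\ul1,3}^2+\|u\|_{\ul1,1}^2)
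+k^{-2}(\|u\|_{\ul1,2}^2+\|u_t\|_{\ul1,0}^2),\\
\ml D_k&:=\|u\|_{\ul3,1}^2+k\|\eta\|_{\ul3,1}^2+\|\eta\|_{\ul1,3}^2
+k^{-2}(\|u\|_{\ul1,3}^2+\|u_t\|_{\ul1,1}^2).
\end{align*}
Let $E^0_k$ be $\ml E_k(0)$ without the term containing $u_t$, so that
$E^0_k\leqslant E^0$. The inequality
$\|f\|_{\ul1,2}^2\lesssim\|f\|_{\ul1,1}\|f\|_{\ul1,3}$ and $\kappa^{-1}=\omega k^{-1}$
give
\begin{equation}\label{compare}
\ml E\lesssim\omega^2\ml E_k,\qquad \ml D\lesssim\omega^2\ml D_k .
\end{equation}
These functionals are tied to the algebra by \eqref{Xeq}: if $\eta_t=u$, then
\begin{equation}\label{link}
k\|\nabla\eta\|_X^2\lesssim\ml E_k,\qquad
\|\nabla\eta\|_X^2+\|\nabla u\|_X^2\lesssim\ml D_k .
\end{equation}

\subsection{Basic energy estimates}

\begin{lem}\label{energy}
For any source $M$ and any data $(w(0),w_t(0))\in V\times L^2$, there is a unique
weak solution $w$ of \eqref{weak}, and $w_t\in C^0([0,\infty),L^2)$. There is a
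quadratic functional $\Phi\approx\|w_t\|_0^2+k\|w\|_1^2$ such that
\begin{equation}\label{lyap}
\Phi'+c(\|w_t\|_1^2+\kappa\|w\|_1^2)\leqslant C\omega\|M\|_0^2 .
\end{equation}
If $c_3$ is large, then
\begin{align}
\ml I(w)&:=\|w_t\|_{L^\infty_\gamma L^2}+\|w_t\|_{L^2_\gamma H^1}
+k^{1/2}\big(\|w\|_{L^\infty_\gamma H^1}+\|w\|_{L^2_\gamma H^1}\big)\nonumber\\
&\lesssim\omega\big(\|w_t(0)\|_0+k^{1/2}\|w(0)\|_1+\|M\|_{L^2_\gamma L^2}\big).
\label{I}
\end{align}
\end{lem}
\begin{proof}
By \eqref{korn} we can fix $\theta>0$, independent of $\kappa$, with
$2\theta(\bar\rho\varphi,\varphi)\leqslant a(\varphi,\varphi)$ on $V$. Then
$$
\Phi:=\|\sqrt{\bar\rho}\,(w_t+\theta w)\|_0^2+b(w,w)
+\theta\big(a(w,w)-\theta(\bar\rho w,w)\big)\approx\|w_t\|_0^2+k\|w\|_1^2 .
$$
Testing \eqref{weak} with $w_t+\theta w$ gives
$$
\tfrac12\Phi'+a(w_t,w_t)-\theta(\bar\rho w_t,w_t)+\theta b(w,w)
=-\big(M,\nabla(w_t+\theta w)\big),
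$$
and Young's inequality yields \eqref{lyap}. The same computation bounds the
Galerkin approximations, whose weak limit is a solution. It is also valid for every
weak solution, by Lemma \ref{lm}(2), because \eqref{weak} puts $\bar\rho w_{tt}$ in
$L^2_{\mm{loc}}V'$. This gives uniqueness and the continuity of $w_t$.

Finally, $\Phi\lesssim\omega(\|w_t\|_1^2+\kappa\|w\|_1^2)$. So for large $c_3$,
half of the dissipation in \eqref{lyap} absorbs $2\gamma\Phi$. Multiplying by
$e^{2\gamma t}$, integrating and using $k=\omega\kappa$, we obtain \eqref{I}.
\end{proof}

For the normal derivatives we use the constants
$$
(m_i,\beta_i):=(\mu,\kappa)\quad\mbox{for }i=1,2,\qquad
(m_3,\beta_3):=(2\mu+\lambda,\kappa+p).
$$
They satisfy $m_i\approx1$ and $k/\omega\leqslant\beta_i\lesssim k$.

\begin{lem}\label{ode}
Let $z$ be continuous in time with values in the distributions on one layer.
Suppose that $z(0)\in L^2$ and $m_iz_t+\beta_iz=g\in L^2_\gamma L^2$. If $c_3$ is
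large, then
$$
\|z_t\|_{L^2_\gamma L^2}+k\|z\|_{L^2_\gamma L^2}+k^{1/2}\|z\|_{L^\infty_\gamma L^2}
\lesssim\omega\big(k^{1/2}\|z(0)\|_0+\|g\|_{L^2_\gamma L^2}\big).
$$
\end{lem}
\begin{proof}
Duhamel's formula shows that $z\in H^1_{\mm{loc}}([0,\infty);L^2)$. Squaring the
equation gives
$$
m_i\beta_i\frac{\mm d}{\mm dt}\|z\|_0^2+m_i^2\|z_t\|_0^2+\beta_i^2\|z\|_0^2=\|g\|_0^2 .
$$
If $c_3\geqslant2m_i$, then $2\gamma m_i\leqslant\beta_i/2$. Multiply by
$e^{2\gamma t}$ and integrate.
\end{proof}

\subsection{Stability estimates for the linear problem}

\begin{pro}\label{linear}
Let $(\eta^0,u^0)\in H^{1,3}_0\times H^{1,2}_0$ and $N\in L^2_\gamma X$. Assume that
$$
T^0:=\ml W(\nabla\eta^0)+\ml V(\nabla u^0)+N(0)\quad\mbox{satisfies}\quad
\jump{T^0}\ee=0 .
$$
Then \eqref{lin} has a unique strong solution in
$C^0([0,\infty),H^{1,3}_0\times H^{1,2}_0)$, and
\begin{equation}\label{linest}
\sup_{t\geqslant0}e^{2\gamma t}\ml E_k+\int_0^\infty e^{2\gamma t}\ml D_k\,\mm dt
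\lesssim\omega^6R^2,\qquad R^2:=E^0_k+\|N\|_{L^2_\gamma X}^2 .
\end{equation}
\end{pro}
\begin{proof}
Let $\eta$ be the weak solution with source $N$ and data $(\eta^0,u^0)$, and let
$u:=\eta_t$.

\emph{Step 1: horizontal derivatives.} The coefficients do not depend on
$y_{\mm h}$, so $\Lambda^{-1}$ maps weak solutions to weak solutions. Solve
\eqref{weak} with data $\Lambda^3(\eta^0,u^0)\in V\times L^2$ and source
$\Lambda^3N$. By uniqueness the solution is $\Lambda^3\eta$, and \eqref{I} gives
\begin{equation}\label{tang}
\ml I(\Lambda^3\eta)\lesssim\omega R .
\end{equation}

\emph{Step 2: the time derivative.} Put $u^1:=\bar\rho^{-1}\mm{div}\,T^0$ in
$\Omega$. By \eqref{trace0} and interpolation,
$$
\|u^1\|_{\ul1,0}\lesssim k\|\eta^0\|_{\ul1,2}+\|u^0\|_{\ul1,2}+\|N(0)\|_{\ul1,1}
\lesssim kR .
$$
Since $\jump{T^0}\ee=0$, we have $(\bar\rho u^1,\varphi)=-(T^0,\nabla\varphi)$ for
all $\varphi\in V$. Let $w$ be the weak solution with data $(u^0,u^1)$ and source
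$N_t$. Integrate its equation in time and add the last identity. This shows that
$\eta^0+\int_0^tw\,\mm d\tau$ is a weak solution with the same data and source as
$\eta$. Hence $w=u$. Arguing as in Step 1, with $\Lambda$ in place of $\Lambda^3$,
we get
\begin{equation}\label{temp}
k^{-1}\ml I(\Lambda u)\lesssim\omega R .
\end{equation}

\emph{Step 3: normal derivatives.} For $j=1,2,3$ put
$$
Q_j:=k^{-1}\|u\|_{L^2_\gamma H^{4-j,j}}+\|\eta\|_{L^2_\gamma H^{4-j,j}}
+k^{-1/2}\|\eta\|_{L^\infty_\gamma H^{4-j,j}} .
$$
By \eqref{tang}, $Q_1\lesssim\omega R$. In each layer the $i$th component of the
momentum equation reads, in the sense of distributions,
\begin{equation}\label{normal}
m_i\partial_t\partial_3^2\eta_i+\beta_i\partial_3^2\eta_i
=f_i:=\bar\rho\,\partial_tu_i-(\mm{div}\,N)_i+\ell_i .
\end{equation}
Here $\ell_i$ is a linear combination of the entries of $\nabla_{\mm h}\nabla u$
and $k\nabla_{\mm h}\nabla\eta$, with constant coefficients bounded independently
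of $\kappa$. For $j=1$ and then $j=2$, apply Lemma \ref{ode} to
$$
z:=\Lambda^{3-j}\partial_3^{j+1}\eta_i,\qquad g:=\Lambda^{3-j}\partial_3^{j-1}f_i .
$$
We have $\|z(0)\|_0\lesssim\|\eta^0\|_{\ul1,3}\leqslant k^{1/2}R$ and
$$
\|g\|_0\lesssim\|u_t\|_{\ul1,1}+\|N\|_{\ul1,2}
+\|u\|_{\ul{4-j},j}+k\|\eta\|_{\ul{4-j},j}.
$$
So $\|g\|_{L^2_\gamma L^2}\lesssim k(\omega R+Q_j)$, by \eqref{temp} and
\eqref{Xeq}. The derivatives counted in $Q_{j+1}$ that are not controlled by $Q_j$
are those controlled by $z$ and $z_t$. Therefore
$Q_{j+1}\lesssim\omega(\omega R+Q_j)$, and so $Q_3\lesssim\omega^3R$.

\emph{Step 4: conclusion.} The bounds \eqref{tang}, \eqref{temp} and
$Q_3\lesssim\omega^3R$ control every term of \eqref{linest} except
$k^{-2}\|u\|_{\ul1,2}^2$. For this term, \eqref{time} gives
$u\in C^0([0,\infty),H^{1,2})$ and
$$
\|u\|_{L^\infty_\gamma H^{1,2}}\lesssim\|u\|_{L^2_\gamma H^{1,3}}
+\|u_t\|_{L^2_\gamma H^{1,1}}\lesssim k\omega^3R .
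$$
Also $\eta=\eta^0+\int_0^tu\,\mm d\tau$ is continuous in $H^{1,3}$. The stress is
now continuous in $H^1$ and $u_t$ in $L^2$, so the weak solution is strong.
\end{proof}

\subsection{Existence and uniqueness}

Let the data satisfy \eqref{compat} and \eqref{size}. For a large constant $C_1$,
put
$$
r:=C_1\omega^3\sqrt{E^0},\qquad
\ml B:=\{Z\in\ml Z:\ \|Z\|_{\ml Z}\leqslant r,\ Z(0)=(\nabla\eta^0,\nabla u^0)\}.
$$
The set $\ml B$ is closed by \eqref{trace0} and nonempty by Lemma \ref{start}.
Condition \eqref{size} says that
\begin{equation}\label{eps}
\varepsilon:=\omega^3k^{-1/4}r\leqslant C_1\sqrt{c_0}.
\end{equation}
We choose $C_1$ first and then $c_0$, so $\varepsilon$ is as small as we wish.

\emph{Existence.} For $Z\in\ml B$, Lemma \ref{nonlin} with $\tilde Z=0$ gives
\begin{equation}\label{Nbound}
\|\ml N(Z)\|_{L^2_\gamma X}\leqslant Ck^{-1/4}r^2=CC_1\varepsilon\sqrt{E^0}
\leqslant\sqrt{E^0}.
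\end{equation}
Since $\ml N(Z)(0)=\ml N(\nabla\eta^0,\nabla u^0)$, condition \eqref{compat} is
exactly the compatibility hypothesis of Proposition \ref{linear} for $N=\ml N(Z)$.
Let $(\eta,u)$ be the resulting solution, and set $\Gamma Z:=(\nabla\eta,\nabla u)$.
By \eqref{link}, \eqref{linest} and \eqref{Nbound},
$\|\Gamma Z\|_{\ml Z}\leqslant C\omega^3\sqrt{E^0}$, with $C$ independent of $C_1$.
So $\Gamma$ maps $\ml B$ into itself if $C_1$ is large.

For $Z,\tilde Z\in\ml B$, the difference of the two solutions has zero data, and
its source vanishes at $t=0$. Proposition \ref{linear} and Lemma \ref{nonlin}
therefore give
$$
\|\Gamma Z-\Gamma\tilde Z\|_{\ml Z}
\leqslant C\omega^3\|\ml N(Z)-\ml N(\tilde Z)\|_{L^2_\gamma X}
\leqslant C\varepsilon\|Z-\tilde Z\|_{\ml Z}
\leqslant\tfrac12\|Z-\tilde Z\|_{\ml Z}.
$$
Thus $\Gamma$ has a fixed point, and the associated pair $(\eta,u)$ solves
\eqref{main}. From \eqref{compare}, \eqref{linest} and \eqref{Nbound} we obtain
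$$
e^{2\gamma t}\ml E(t)+\int_0^te^{2\gamma\tau}\ml D(\tau)\,\mm d\tau
\lesssim\omega^8E^0 ,
$$
which is \eqref{decay}.

\emph{The flow map.} By Lemma \ref{alg} and \eqref{eps},
\begin{equation}\label{small}
\|\nabla\eta(t)\|_{L^\infty}\lesssim k^{-1/4}r=\omega^{-3}\varepsilon .
\end{equation}
Hence $1/2\leqslant J\leqslant3/2$, and $\eta(t)$, extended by zero, is a strict
contraction of $\mathbb R^3$. It follows that $y+\eta(t)$ is a homeomorphism of
$\mathbb R^3$. It fixes every point outside $S$, so it maps $S$ onto $S$. As
$H^3\subset C^1$ in each layer, the inverse function theorem gives
$\eta(t)\in H^{1,3}_{*,0}$.

\emph{Uniqueness.} Let $(\tilde\eta,\tilde u)$ be any solution in the class of the
theorem, with the same data; no smallness is assumed of it. Then
$w:=\eta-\tilde\eta$ is a weak solution with zero data and source
$M:=\ml N(\nabla\eta,\nabla u)-\ml N(\nabla\tilde\eta,\nabla\tilde u)$. On an
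interval $[0,t_0]$, the field $\nabla\tilde u$ is bounded, because
$H^{1,1}\subset L^\infty$. The fields $\nabla\eta$ and $\nabla\tilde\eta$ take
values in a compact subset of $\{\det(\mathbb I+F)>0\}$, on which $\ml N_1$ and
$\ml N_2$ are Lipschitz. Consequently
$$
|M|\leqslant|\ml N_1(\nabla\eta)||\nabla w_t|+L|\nabla w|
\leqslant C\omega^{-3}\varepsilon|\nabla w_t|+L|\nabla w|,
$$
where $L$ depends on $t_0$ and on the two solutions. In \eqref{lyap} the first term
is absorbed by the dissipation, which leaves $\Phi'\leqslant C\omega L^2\Phi$. Since
$\Phi(0)=0$, we get $w=0$. Theorem \ref{thm1} is proved.\hfill$\Box$

\section{Proof of Theorem \ref{thm2}}\label{s6}

Let $N:=\ml N(\nabla\eta,\nabla u)$ and $\sigma:=\jump{N(0)}\ee$. By \eqref{plane},
the traces from either side of $\Sigma$ satisfy
$$
|\nabla\eta^0|_{3/2}^2\lesssim\|\eta^0\|_{\ul2,1}\|\eta^0\|_{\ul1,2}
\leqslant k^{-1/2}E^0\leqslant c_0 .
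$$
So \eqref{vanish} and Lemma \ref{h32} bound $|\sigma|_{3/2}^2$ by a constant times
the right-hand side of \eqref{ur}. Define
$$
u^{\mm r}_i:=m_i^{-1}y_3(1-y_3/h_+)\,e^{-y_3\Lambda}\sigma_i\quad\mbox{in }\Omega_+,
\qquad u^{\mm r}:=0\quad\mbox{in }\Omega_- .
$$
Then $u^{\mm r}\in V$ and $\jump{\ml V(\nabla u^{\mm r})}\ee=\sigma$. Plancherel's
theorem gives $\|u^{\mm r}\|_{\ul1,2}\lesssim|\sigma|_{3/2}$, which proves
\eqref{ur}.

Proposition \ref{linear} now applies to the data $(\eta^0,u^0+u^{\mm r})$ with
source $0$, and yields $(\eta^{\mm l},u^{\mm l})$. It also applies to
$(\eta^{\mm d},u^{\mm d})$, which has data $(0,-u^{\mm r})$ and source $N$. For the
latter, \eqref{ur} and the first inequality in \eqref{Nbound} give
$$
R^2\lesssim\|u^{\mm r}\|_{\ul1,2}^2+k^{-1/2}r^4
\lesssim\omega^{12}k^{-1/2}E^0(E^0+\|u^0\|_{\ul1,2}^2).
$$
Hence \eqref{linest} controls all terms of \eqref{diff}, except the integral of
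$\kappa\|\eta^{\mm d}\|_{\ul1,2}^2$ when $\kappa\geqslant1$.

So let $\kappa\geqslant1$; then $\omega\leqslant2$. Let $\ml E_k$ and $\ml D_k$
refer to $(\eta^{\mm d},u^{\mm d})$. Test the equation for $w:=\Lambda\eta^{\mm d}$
with $w_{tt}$, which belongs to $L^2_\gamma V$:
$$
(\bar\rho w_{tt},w_{tt})+\frac{\mm d}{\mm dt}b(w,w_t)
=b(w_t,w_t)-a(w_t,w_{tt})-(\Lambda N,\nabla w_{tt})
\lesssim k(\ml D_k+\|N\|_X^2).
$$
As $|b(w,w_t)|\lesssim k\min\{\ml E_k,\ml D_k\}$, integration against
$e^{2\gamma t}$ gives $\|u^{\mm d}_t\|_{L^2_\gamma H^{1,0}}\lesssim k^{1/2}R$.
Moreover $\|N\|_{\ul1,1}\lesssim k^{1/2}\|N\|_X$. Therefore the right-hand side of
\eqref{normal}, written for $\eta^{\mm d}$, satisfies
$\|\Lambda f_i\|_{L^2_\gamma L^2}\lesssim k^{1/2}R$. Lemma \ref{ode} with
$z=\Lambda\partial_3^2\eta^{\mm d}_i$ and $z(0)=0$ gives
$k\|z\|_{L^2_\gamma L^2}^2\lesssim R^2$. The other derivatives in
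$\|\eta^{\mm d}\|_{\ul1,2}$ are controlled by $\|\eta^{\mm d}\|_{\ul3,1}$, and
\eqref{diff} follows.\hfill$\Box$

\appendix
\section{Analysis tools}
\renewcommand\thesection{A}

\begin{lem}
On a three-dimensional slab of width at least $h>0$,
\begin{equation}\label{sob}
\|f\|_{L^\infty}+\|\nabla f\|_{L^4}\leqslant C(h)\|f\|_{H^2}.
\end{equation}
On each layer $\Omega_\pm$,
\begin{gather}
\|f\|_2^2\lesssim\|f\|_1\|f\|_3,\qquad
\|\Lambda^2\partial_3f\|_0^2\lesssim\|f\|_{\ul3,0}\|f\|_{\ul1,2},\label{interp}\\
\sup_{y_3}|f(\cdot,y_3)|_{3/2}^2\lesssim\|f\|_{\ul2,0}\|f\|_{\ul1,1}.\label{plane}
\end{gather}
In particular $H^{1,1}\subset L^\infty$.
\end{lem}

For \eqref{sob} and the first inequality in \eqref{interp}, see
\cite[Theorems 4.12 and 5.2]{AF}; the constants depend only on the cone condition.
The other two inequalities follow by applying
$\|\varphi'\|_{L^2}^2\lesssim\|\varphi\|_{L^2}\|\varphi\|_{H^2}$ and
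$\|\varphi\|_{L^\infty}^2\lesssim\|\varphi\|_{L^2}\|\varphi\|_{H^1}$ on an interval,
at each horizontal frequency.

\begin{lem}\label{lm}
(1) Let $j\in\{0,1\}$ and $0\leqslant\gamma\leqslant1$. If
$f\in L^2_\gamma H^{1,j+2}$ and $f_t\in L^2_\gamma H^{1,j}$, then
$f\in C^0([0,\infty),H^{1,j+1})$ and, uniformly in $\gamma$,
\begin{equation}\label{time}
\|f\|_{L^\infty_\gamma H^{1,j+1}}\lesssim\|f\|_{L^2_\gamma H^{1,j+2}}
+\|f_t\|_{L^2_\gamma H^{1,j}} .
\end{equation}
(2) If $f\in L^2(0,t_0;V)$ and $\bar\rho f_t\in L^2(0,t_0;V')$, then
$f\in C^0([0,t_0],L^2)$ and
$\frac{\mm d}{\mm dt}(\bar\rho f,f)=2\langle\bar\rho f_t,f\rangle$.
\end{lem}

Part (1) is the trace theorem \cite[Chapter 1, Theorem 3.1]{LiM}, applied to
$e^{\gamma t}\Lambda f$. Part (2) is \cite[Chapter III, Lemma 1.2]{T}, with pivot
space $L^2(\bar\rho\,\mm dy)$.

The last lemma is used only in Section \ref{s6}.

\begin{lem}\label{h32}
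We have $|fg|_{3/2}\lesssim|f|_{3/2}|g|_{3/2}$. If $\phi$ is $C^2$ near $0$,
$\phi(0)=0$ and $|f|_{3/2}$ is small, then $|\phi(f)|_{3/2}\lesssim|f|_{3/2}$.
\end{lem}

To see this, differentiate once and use that, on $\mathbb R^2$,
$H^{3/2}\subset W^{1,4}$ and multiplication by a $W^{1,4}$ function is bounded on
$L^2$ and $H^1$, hence on $H^{1/2}$.

\begin{thebibliography}{99}
\bibitem{AF} R.A. Adams, J.J.F. Fournier, Sobolev Spaces, 2nd ed., Academic Press,
2003.
\bibitem{AV} M.S. Agranovich, M.I. Vishik, Elliptic problems with a parameter and
parabolic problems of general type, Russian Math. Surveys 19 (3) (1964) 53--157.
\bibitem{DMS} E. Di Iorio, P. Marcati, S. Spirito, Splash singularity for a
free-boundary incompressible viscoelastic fluid model, Adv. Math. 368 (2020) 107124.
\bibitem{FHJ} S. Fu, W. Huang, F. Jiang, On temporal decay of compressible Hookean
viscoelastic fluids with relatively large elasticity coefficient, arXiv:2411.14882.
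\bibitem{HW} X. Hu, D. Wang, Global existence for the multi-dimensional
compressible viscoelastic flows, J. Differential Equations 250 (2011) 1200--1231.
\bibitem{JTW1} J. Jang, I. Tice, Y. Wang, The compressible viscous surface-internal
wave problem: local well-posedness, SIAM J. Math. Anal. 48 (2016) 2602--2673.
\bibitem{JTW2} J. Jang, I. Tice, Y. Wang, The compressible viscous surface-internal
wave problem: stability and vanishing surface tension limit, Comm. Math. Phys. 343
(2016) 1039--1113.
\bibitem{JJ} F. Jiang, S. Jiang, Strong solutions of the equations for viscoelastic
fluids in some classes of large data, J. Differential Equations 282 (2021) 148--183.
\bibitem{JJ2} F. Jiang, S. Jiang, Non-formation of singularities on the
free-boundary of an incompressible viscoelastic fluid with relatively larger
elasticity coefficient, preprint (2024), as described in \cite{JZ}.
\bibitem{JZ} F. Jiang, Y. Zhao, Global solvability for the compressible Hookean
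viscoelastic fluids with a free boundary in some classes of large data,
arXiv:2502.11683.
\bibitem{KS} S. Kawashima, Y. Shibata, Global existence and exponential stability
of small solutions to nonlinear viscoelasticity, Comm. Math. Phys. 148 (1992)
189--208.
\bibitem{LM} M. Lewicka, P.B. Mucha, A local existence result for a system of
viscoelasticity with physical viscosity, arXiv:1209.5584.
\bibitem{LiM} J.-L. Lions, E. Magenes, Non-Homogeneous Boundary Value Problems and
Applications, Vol. I, Springer, 1972.
\bibitem{MN} A. Matsumura, T. Nishida, Initial boundary value problems for the
equations of motion of compressible viscous and heat-conductive fluids, Comm. Math.
Phys. 89 (1983) 445--464.
\bibitem{PF} M. Potier-Ferry, On the mathematical foundations of elastic stability
theory. I, Arch. Ration. Mech. Anal. 78 (1982) 55--72.
\bibitem{QZ} J. Qian, Z. Zhang, Global well-posedness for compressible viscoelastic
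fluids near equilibrium, Arch. Ration. Mech. Anal. 198 (2010) 835--868.
\bibitem{T} R. Temam, Navier--Stokes Equations: Theory and Numerical Analysis,
North-Holland, 1977.
\bibitem{XZZ} L. Xu, P. Zhang, Z. Zhang, Global solvability of a free boundary
three-dimensional incompressible viscoelastic fluid system with surface tension,
Arch. Ration. Mech. Anal. 208 (2013) 753--803.
\end{thebibliography}
\end{document}
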